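# Box-total dual integrality is decided by one dilation and by small objectives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chervet, Grappe and Robert proved that an integer polyhedron $P\subseteq\mathbb R^n$ is box-TDI if and only if all its dilations are box-integer. We prove that the single dilation $\lfloor n/2\rfloor P$ decides the question. On the dual side, it suffices to test objectives with entries of absolute value at most $\max\{1,\lfloor (n-1)/2\rfloor\}$, however large the coefficients of the system are. Both bounds are optimal for every $n\ge2$, and we determine the exact trade-off between them. We also extend their theorem to an exact formula for the primal and dual denominators of an arbitrary rational polyhedron under box constraints.

## 1. Introduction

Throughout, $n\ge2$ and $P\subseteq\mathbb R^n$ is a nonempty rational polyhedron. A *box* is a set $B=\{x:\ell\le x\le u\}$ with $\ell,u\in\mathbb Q^n$. It is *integer* if $\ell,u\in\mathbb Z^n$. The polyhedron $P$ is *box-integer* if $P\cap B$ has integer vertices for every integer box $B$. A vector is *$\frac1m$-integer* if its entries lie in $\frac1m\mathbb Z$.

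Fix a totally dual integral (TDI) system $Ax\le b$ describing $P$; one always exists [14, Theorem 22.6]. For $w\in\mathbb Z^n$ and a box $B$ meeting $P$, the dual of $\max\{w^\top x:x\in P\cap B\}$ is

$$
D(w,B):\qquad \min\{b^\top\lambda+u^\top\mu^+-\ell^\top\mu^-:\ A^\top\lambda+\mu^+-\mu^-=w,\ \ \lambda,\mu^+,\mu^-\ge0\}.
$$

The polyhedron $P$ is *box-TDI* if every $D(w,B)$ has an integer optimal solution. This does not depend on the chosen TDI system (Cook [8]).

For a face $F$, let $L_F$ be the linear space parallel to $\operatorname{aff}F$. A *face-defining matrix* for $F$ is a full row rank matrix with kernel $L_F$. It is *equimodular* if its nonzero maximal minors have the same absolute value.

### Previous results

The result we improve is the following.

**Theorem (Chervet–Grappe–Robert [5]).** *The following are equivalent: $P$ is box-TDI; $jP$ is box-integer for every positive integer $j$ such that $jP$ is integer; every face-defining matrix of $P$ is equimodular.*

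Later work quotes this criterion with all dilations; see [13], and see [11] for a recent survey of the subject. A box-integer polytope need not be box-TDI: there are examples in $\mathbb R^5$ [5] and $\mathbb R^4$ [13] whose second dilation is not box-integer.

A single dilation was known to suffice in special cases. These include cones [5] and covering polyhedra of binary clutters (Gerards and Laurent [10], together with [5]). The $k$-balanced matrices of Conforti, Cornuéjols and Truemper [7] form a related hierarchy for $0,\pm1$ constraint matrices.

For linear subspaces, bounded denominators are well understood through the work of Lee [12], Appa and Kotnyek [2], and Ekbatani, Natura and Végh [9]. Dyadic and $p$-adic dual solutions, without box constraints, are studied in [1].

To my knowledge, no bound on the dilation or on the objectives was known for general polyhedra.

### New results

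Let $\kappa(P)$ be the least positive integer $m$ such that $mD^{-1}M$ is integer for every face-defining matrix $M$ of $P$ and every nonsingular maximal square submatrix $D$ of $M$. By Cramer's rule and basis exchange, $\kappa(P)=1$ exactly when all face-defining matrices are equimodular.

Write $\operatorname{rec}F$ for the recession cone of $F$. Put

$$
\beta(P)=\max\{\dim F-\dim\operatorname{rec}F:\ F\text{ a face},\ \dim F<n\},\qquad \tau(P)=\max\{1,\lceil\beta(P)/2\rceil\},
$$

with $\beta(\mathbb R^n)=0$. Always $\tau(P)\le\lfloor n/2\rfloor$.

**Theorem 1.** *Let $m,q$ be positive integers with $qP$ integer. Fix any integer $t\ge\tau(P)$, and put $k=qt$ and $\omega=\max\{1,\lfloor m(n-1)/2\rfloor\}$. The following are equivalent.*

- **(a)** *$\kappa(P)$ divides $m$.*
- **(b)** *For every positive integer $j$ with $jP$ integer and every integer box $B$, the vertices of $jP\cap B$ are $\frac1m$-integer.*
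- **(c)** *Every $D(w,B)$ has a $\frac1m$-integer optimal solution.*
- **(d)** *Statement (b) holds for the single value $j=k$.*
- **(e)** *Statement (c) holds whenever $\|w\|_\infty\le\omega$ and $kB$ is an integer box.*
- **(f)** *$\max\{w^\top x:x\in kP\cap B\}\in\frac1m\mathbb Z$ for every $w\in\mathbb Z^n$ with $\|w\|_\infty\le\omega$ and every integer box $B$ meeting $kP$.*

The theorem of [5] is the equivalence of (a), (b) and (c) for $m=1$. Our proof does not use it. Conditions (d), (e) and (f) are new already for $m=1$. In particular:

> **An integer polyhedron $P\subseteq\mathbb R^n$ is box-TDI if and only if $\lfloor n/2\rfloor P$ is box-integer.**

If $\dim P=d\ge1$, one may use $\lceil d/2\rceil P$ instead. If $\beta(P)\le2$, one may use $P$ itself. This extends the result of [5] for cones, which have $\beta=0$.

Next, let $P$ be integer and not box-TDI. Let $k(P)$ be the least $k\ge1$ for which $kP$ is not box-integer. Let $W(P)$ be the least value of $\|w\|_\infty$ for which some $D(w,B)$ has no integer optimal solution. We determine all possible pairs.

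**Theorem 2.** *Let $k,W\ge1$. There is an integer, non-box-TDI polyhedron $P\subseteq\mathbb R^n$ with $k(P)=k$ and $W(P)=W$ if and only if*

$$
n\ \ge\ \begin{cases}2k&\text{if }W=1,\\ 2k+2W-1&\text{if }W\ge2.\end{cases}
$$

So for $m=1$ the bounds $\lfloor n/2\rfloor$ and $\omega$ are each attained in every dimension. The dilation bound $\tau$ is in fact optimal for every $m$ (Remark 10). We do not claim that $\omega$ is optimal for $m>1$.

Finally, one level of the face lattice and a parity condition suffice.

**Theorem 3.** *Let the minimal faces of $P$ have dimension $l$, and let $l<j<\dim P$. Then $P$ is box-TDI if and only if both of the following hold:*

1. *the $j$-dimensional faces of $P$ have equimodular face-defining matrices;*
2. *every $D(w,B)$ has an optimal solution whose entries are rationals with odd denominators.*

Condition 1 is automatic for $0/1$ polytopes of dimension at least two, with $j=1$. It is also automatic for full-dimensional polyhedra defined by a $0,\pm1$ matrix of rank at least two, with $j=n-1$. For these polyhedra, dual solutions with odd denominators already force integer ones.

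These are structural results. Recognizing box-TDI polyhedra is co-NP-complete [4].

## 2. Preliminaries

Let $L\subseteq\mathbb R^n$ be a rational subspace. A *frame* of $L$ is a set $J$ of coordinates such that $x\mapsto x_J$ is a bijection $L\to\mathbb R^J$. If no nonzero vector of $L$ vanishes on a set $S$ of coordinates, then $S$ contains a frame. A *circuit* of $L$ is a primitive integer vector of $L$ with inclusionwise minimal nonempty support. Circuits span $L$.

The next lemma is known; see [2, 9, 12].

**Lemma 4.** *Let $L=\ker M$, with $M$ of full row rank, and let $m\ge1$. The following are equivalent.*

1. *Every vector of $L$ that is integer on some frame is $\frac1m$-integer.*
2. *The same holds for $L^\perp$.*
3. *$mD^{-1}M$ is integer for every nonsingular maximal square submatrix $D$ of $M$.*
4. *Every nonzero entry of every circuit of $L$ divides $m$.*

*Proof.* A set $J$ is a frame of $L$ if and only if its complement $I$ indexes a nonsingular submatrix $M_I$. This holds if and only if $I$ is a frame of $L^\perp$. With $X=M_I^{-1}M_J$ we have

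$$
L=\{x:x_I=-Xx_J\},\qquad L^\perp=\{c:c_J=X^\top c_I\}.
$$

So each of 1–3 says that $mX$ is integer for every frame $J$.

The vectors of $L$ that restrict to a unit vector on some frame are exactly the vectors $g/g_i$, where $g$ is a circuit and $g_i\ne0$. Since $g$ is primitive, $mg/g_i$ is integer if and only if $g_i\mid m$. Hence 1 and 4 are equivalent. ∎

Let $\kappa(L)$ be the least such $m$. The conditions of Lemma 4 hold exactly when $\kappa(L)\mid m$. Moreover,

$$
\kappa(L)=\kappa(L^\perp),\qquad \kappa(P)=\operatorname{lcm}_F\kappa(L_F).
$$

The normal cone $N_F$ of a face $F$ consists of the objectives whose maximum over $P$ is attained on all of $F$. It spans $L_F^\perp$, and its faces are the cones $N_G$ for faces $G\supseteq F$.

Given $w$ and $B$, fix a maximizer $x^*$ of $w^\top x$ on $P\cap B$. Define the *multiplier polyhedron*

$$
Z=\{c:\ x^*\text{ maximizes }c^\top x\text{ on }P,\text{ and }x^*\text{ maximizes }(w-c)^\top x\text{ on }B\}.
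$$

The first condition says that $c$ lies in a normal cone of $P$. The second consists of the bounds $c_i\ge w_i$ whenever $x_i^*<u_i$, and $c_i\le w_i$ whenever $x_i^*>\ell_i$. If $(\lambda,\mu^+,\mu^-)$ is optimal for $D(w,B)$, complementary slackness gives

$$
A^\top\lambda=w-\mu^++\mu^-\in Z. \tag{1}
$$

In particular, $Z\neq\emptyset$.

**Lemma 5.**

1. *$D(w,B)$ has a $\frac1m$-integer optimal solution if and only if $Z$ contains a $\frac1m$-integer point.*
2. *Let $\mathbb Z\subseteq\Gamma\subseteq\mathbb Q$ be an additive group, and let $kP$ and $kB$ be integer. If $D(w,B)$ has an optimal solution with entries in $\Gamma$, then $\max\{w^\top x:x\in kP\cap kB\}\in\Gamma$.*

*Proof.* In part 1, necessity follows from (1). Conversely, let $c\in Z$ with $mc$ integer. The TDI property, applied to $mc$, gives a $\frac1m$-integer $\lambda\ge0$ with $A^\top\lambda=c$ and $b^\top\lambda=c^\top x^*$. Let $\mu^+$ and $\mu^-$ be the positive and negative parts of $w-c$. The resulting dual solution has value $w^\top x^*$, so it is optimal.

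In part 2, (1) gives $c\in Z\cap\Gamma^n$. The maximum in question equals

$$
\max_{x\in kP}c^\top x+\max_{x\in kB}(w-c)^\top x.
$$

Both terms are attained at integer points, so both lie in $\Gamma$. ∎

## 3. A small certificate

Write $\{a\}=a-\lfloor a\rfloor$. Since $\{a\}+\{-a\}\le1$, for any reals $a_1,\dots,a_e$ there is a sign $\eta\in\{\pm1\}$ with

$$
\sum_{i=1}^e\{\eta a_i\}\le e/2. \tag{2}
$$

This symmetry of the fundamental parallelepiped is a standard tool for Hilbert bases; see, for example, [15]. We apply it to a suitably chosen face and to its normal cone, and then pair the two resulting points.

**Proposition 6.** *Let $P$ be integer with $\kappa(P)\nmid m$. There are a face $F$ of dimension $d$, with $1\le d\le n-1$, and a vector $w\in\mathbb Z^n$ with*

$$
\|w\|_\infty\le\max\{1,\lfloor m(n-d)/2\rfloor\}
$$

*such that the following holds. Put $h=d-\dim\operatorname{rec}F$. For every integer $t\ge\max\{1,\lceil h/2\rceil\}$ there is an integer box $B$ meeting $tP$ with*

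$$
\max\{w^\top x:x\in tP\cap B\}\notin\tfrac1m\mathbb Z .
$$

*Proof.* Choose an inclusionwise **maximal** face $F$ with $\kappa(L_F)\nmid m$. Put $L=L_F$ and $N=N_F$. Since $\kappa(\{0\})=\kappa(\mathbb R^n)=1$, we have $1\le d\le n-1$. By maximality and Lemma 4, the span of every proper face of $N$ has all its circuits in $[-m,m]^n$.

By Lemma 4 there are a frame $I$ of $L^\perp$ and a vector $f\in L^\perp$ such that $f_I$ is a unit vector and $mf\notin\mathbb Z^n$. The complement $J$ of $I$ is a frame of $L$.

*Step 1: the objective.* We find $c\in N$ with

$$
c\equiv\pm f\pmod{\mathbb Z^n},\qquad \|c_I\|_\infty\le\max\{1,\lfloor m(n-d)/2\rfloor\}. \tag{3}
$$

Let $N_0$ be the lineality space of $N$. If $\dim N\le\dim N_0+1$, then $N$ is $L^\perp$ or a half-space of it. In that case $c=f$ or $c=-f$ works.

Otherwise $N_0$ and all faces $R$ of $N$ of dimension $\dim N_0+1$ are proper faces. Each such $R$ is a half-space of its span, so it contains a circuit of its span lying outside $N_0$. These vectors, together with the circuits of $N_0$, span $L^\perp$. Hence $L^\perp$ has a basis $r_1,\dots,r_{n-d}\in N\cap\mathbb Z^n$ with $\|r_i\|_\infty\le m$.

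Write $f=\sum a_ir_i$, choose $\eta$ as in (2), and put $c=\sum\{\eta a_i\}r_i$. Then $c\in N$, $c\equiv\eta f$, and $\|c\|_\infty\le m(n-d)/2$. Since $c_I$ is integer, (3) follows.

Define $w\in\mathbb Z^n$ by $w_I=c_I$ and $w_J=0$. Since $mc\notin\mathbb Z^n$, there is $j\in J$ with $c_j\notin\frac1m\mathbb Z$. Let $g\in L$ restrict on $J$ to the $j$th unit vector. From $c^\top g=0$ we obtain

$$
w^\top g=-c_j\notin\tfrac1m\mathbb Z. \tag{4}
$$

*Step 2: the primal point.* We find $z\in tF$ with $z\equiv\pm g\pmod{\mathbb Z^n}$.

Choose integer vectors $\rho_1,\dots,\rho_{d-h}\in\operatorname{rec}F$ forming a basis of its span. The integer points of $F$ affinely span $\operatorname{aff}F$. So there are $p_0,\dots,p_h\in F\cap\mathbb Z^n$ such that the $\rho_s$ and the differences $p_i-p_0$, $1\le i\le h$, form a basis of $L$. Write

$$
g=\sum_{i=0}^h\alpha_ip_i+\sum_s\gamma_s\rho_s,\qquad\text{with }\sum_{i=0}^h\alpha_i=0.
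$$

By (2) there is a sign $\theta$ with $H:=\sum_i\{\theta\alpha_i\}\le(h+1)/2$. The number $H$ is an integer, because $\sum_i\alpha_i=0$. Therefore $H\le\lceil h/2\rceil\le t$. The point

$$
z=(t-H)p_0+\sum_i\{\theta\alpha_i\}p_i+\sum_s\{\theta\gamma_s\}\rho_s
$$

lies in $tF$ and is congruent to $\theta g$ modulo $\mathbb Z^n$.

*Step 3: the box.* Let $B=\{x:\lfloor z\rfloor\le x\le\lceil z\rceil\}$. Since $z_J$ is integer, $x_J=z_J$ on $B$. Thus $w^\top x$ and $c^\top x$ differ by a constant on $B$.

As $c\in N_F$ and $z\in tF$, the point $z$ maximizes $c^\top x$ on $tP$. Hence it maximizes $w^\top x$ on $tP\cap B$. Finally, $w^\top z\equiv\theta w^\top g\pmod{\mathbb Z}$, so $w^\top z\notin\frac1m\mathbb Z$ by (4). ∎

## 4. Proof of Theorem 1

**(a)⇒(b).** Let $z$ be a vertex of $jP\cap B$, lying in the relative interior of the face $jF$ of $jP$. Let $S$ be the set of coordinates in which $z$ attains a bound of $B$. No nonzero vector of $L_F$ vanishes on $S$, since $z$ is a vertex. So $S$ contains a frame of $L_F$.

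Take an integer point $p\in jF$. Then $z-p\in L_F$ is integer on that frame. By Lemma 4, $z$ is $\frac1m$-integer.

**(a)⇒(c).** A minimal face $\Phi$ of $Z$ is the solution set of the constraints tight on it. The tight constraints of the normal cone define the span of one of its faces. Therefore

$$
\Phi=\{c\in L_G^\perp:\ c_S=w_S\}
$$

for some face $G$ of $P$ and some set $S$ of coordinates.

After deleting redundant equations, we may assume that the coordinates in $S$ are linearly independent on $L_G^\perp$. Extend $S$ to a frame of $L_G^\perp$. The vector of $L_G^\perp$ equal to $w$ on $S$ and to $0$ on the rest of this frame lies in $\Phi$. It is $\frac1m$-integer by Lemma 4. Now apply Lemma 5(1).

**The remaining implications.** The implications (b)⇒(d)⇒(f) and (c)⇒(e) are immediate. Lemma 5(2) gives (e)⇒(f).

For (f)⇒(a), suppose that $\kappa(P)\nmid m$. Apply Proposition 6 to $qP$, which has the same $\kappa$ and $\beta$ as $P$. Since $1\le d\le n-1$, we have $h\le\beta(P)$ and $\|w\|_\infty\le\omega$. So (f) fails. ∎

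**Corollary 7.** *Let $\mathbb Z\subseteq R\subseteq\mathbb Q$ be a ring. Every $D(w,B)$ has an optimal solution with entries in $R$ if and only if $1/\kappa(P)\in R$. In particular, dyadic optimal solutions always exist if and only if $\kappa(P)$ is a power of two.*

*Proof.* Put $\kappa=\kappa(P)$. Sufficiency is (a)⇒(c) with $m=\kappa$.

Conversely, suppose a prime $p\mid\kappa$ is not invertible in $R$. Since (f) fails for $m=\kappa/p$ and (b) holds for $m=\kappa$, some optimal value over $kP\cap B$ lies in $\frac1\kappa\mathbb Z\setminus\frac p\kappa\mathbb Z$. Its reduced denominator is divisible by $p$, so it is not in $R$. By Lemma 5(2), the corresponding dual has no optimal solution over $R$. ∎

## 5. Proof of Theorem 2

### 5.1 Necessity

Proposition 6 with $m=1$, together with Lemma 5(2), gives $d\in\{1,\dots,n-1\}$ such that

$$
k(P)\le\lceil d/2\rceil,\qquad W(P)\le\max\{1,\lfloor(n-d)/2\rfloor\}.
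$$

Thus $d\ge2k(P)-1$ and $n-d\ge1$. If $W(P)\ge2$, then also $n-d\ge2W(P)$. Adding these inequalities gives the stated bound.

### 5.2 A family of sign matrices

Call a $\pm1$ matrix *thin* if, for each $j\ge1$, all its $j\times j$ minors lie in $\{0,\pm2^{j-1}\}$. Such matrices are closely related to Truemper's complement totally unimodular matrices [16] and to the thin te-interlaces of [6]. We prove the properties that we need.

**Lemma 8.** *Let $C$ be thin and let $\mathcal L=\{(\xi,\psi):C\xi=2\psi\}$. Suppose a non-integer point of $\mathcal L$ is integer on a frame. Then that frame is the set of all $\xi$-coordinates, and every $\psi$-coordinate of the point lies in $\frac12+\mathbb Z$.*

*Proof.* Let $C$ have $e$ rows. The maximal minor of $[\,C\mid-2I\,]$ on the $\psi$-columns is $\pm2^e$. Every other maximal minor is $0$ or $\pm2^{e-1}$. By Cramer's rule, integer values on any frame other than the $\xi$-coordinates determine an integer point. If $\xi$ is integer, every entry of $\psi$ is congruent to $\frac12\sum_i\xi_i$ modulo $\mathbb Z$. ∎

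For odd $a\ge1$, define a matrix $S_a$ with rows and columns indexed by $0,\dots,a$:

$$
(S_a)_{0j}=(-1)^j,\qquad (S_a)_{ij}=\begin{cases}+1&j\le i,\\-1&j>i\end{cases}\quad(i\ge1).
$$

Put $\varepsilon_0=1$ and $\varepsilon_i=(-1)^{i-1}$ for $i\ge1$. The sum $\sum_{i=1}^a\varepsilon_i(S_a)_{ij}$ equals $1$ for $j=0$ and $(-1)^{j-1}$ for $j\ge1$. Hence

$$
\varepsilon^\top S_a=(2,0,\dots,0). \tag{5}
$$

The matrix $S_a$ is nonsingular. Indeed, if $S_a\xi=0$, then (5) gives $\xi_0=0$. Differences of consecutive rows among $1,\dots,a$ give $\xi_2=\dots=\xi_a=0$, and then $\xi_1=0$.

For odd $a,a'\ge1$, let

$$
C=\begin{pmatrix}S_a&K\\ E&S_{a'}^\top\end{pmatrix}.
$$

Here $E$ is the all-ones matrix, and $K$ has all entries $-1$ except $K_{00}=+1$. Label the rows $v_0,\dots,v_a,y_0,\dots,y_{a'}$ and the columns $x_0,\dots,x_a,\sigma_0,\dots,\sigma_{a'}$.

**Lemma 9.** *$C$ is thin.*

*Proof.* Call row $v_0$ and column $\sigma_0$ *special*, and call the others *ordinary*. Arrange the ordinary rows and columns in one list, divided into a left and a right part:

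$$
x_0,\ x_1,v_1,\ x_2,v_2,\ \dots,\ x_a,v_a\ \Big|\ \sigma_{a'},y_{a'},\ \dots,\ \sigma_1,y_1,\ y_0 .
$$

The entries of $C$ obey four rules.

- An ordinary row and an ordinary column meet in $+1$ exactly when the row comes later in the list.
- The special row is $-1$ in every right column.
- The special column is $-1$ in every left row.
- The special row and column meet in $+1$.

Call two rows, or two columns, of a submatrix *close* if they differ in at most one position, possibly after negating one of them. We show that every square submatrix of order $j\ge2$ has a close pair. This suffices by induction: subtracting or adding the two lines leaves at most one nonzero entry, equal to $\pm2$, and we expand along that line.

For $j\le3$, any two rows are close. Suppose that $j\ge4$ and that there is no close pair. Restrict the list to the submatrix. It contains at least three rows and three columns.

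Two rows adjacent in this list could differ only in the special column, and similarly for two adjacent columns. So rows and columns alternate. Two consecutive right columns would differ only in the one row between them, so there is at most one right column. Likewise there is at most one left row. The list is therefore

$$
c_1,r_1,c_2\ \big|\ r_2,c_3,r_3,
$$

where the $c_i$ are columns and the $r_i$ are rows. So $j=4$ and both special lines are present.

Each of the pairs $c_2,c_3$ and $c_1,c_2$ differs in only one ordinary row, so each must also differ in the special row. On the columns $(c_1,c_2,c_3,\sigma_0)$, the special row is thus $(-1,1,-1,1)$. Similarly $r_1$ and $r_2$ must differ in the special column, so $r_2=(1,1,-1,1)$. These two rows are close, a contradiction. ∎

### 5.3 The extremal polyhedra

Replacing $P$ by $P\times\mathbb R$ changes neither $k(P)$ nor $W(P)$. So it suffices to treat the least allowed $n$. Put $a=2k-1$ and write $x=(x_1,\dots,x_a)$.

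If $W\ge2$, put $a'=2W-1$ and use $C$ as above. If $W=1$, use only the columns $x_0,\dots,x_a$ and the rows $v_0,\dots,v_a,y_0$. This submatrix is also thin, and there are then no $\sigma$-variables. In both cases let

$$
\mathcal L=\Big\{(x_0,x,\sigma,v,y):\ C\begin{pmatrix}x_0\\x\\\sigma\end{pmatrix}=2\begin{pmatrix}v\\y\end{pmatrix}\Big\}.
$$

Let $P$ be the projection onto $(x,y)$ of the subset of $\mathcal L$ given by

$$
x_0=1,\qquad \varepsilon_iv_i\ge0,\qquad\varepsilon_i\sigma_i\ge0\quad\text{for all }i .
$$

Its ambient dimension is $2k$ if $W=1$, and $2k+2W-1$ otherwise. Since $S_{a'}$ is nonsingular, $(x_0,x,y)$ determines $\sigma$ and $v$ linearly. We identify points with their lifts to $\mathcal L$. The dilation $jP$ is obtained by setting $x_0=j$.

**The dilation $kP$ is not box-integer.** Direct substitution shows that $kP$ contains the point

$$
x_0=k,\quad x_1=1-k,\quad x_i=\varepsilon_i\ \ (2\le i\le a),\quad\sigma=0,\quad v=\tfrac12\varepsilon,\quad y=\tfrac12\mathbf 1 .
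$$

The values of $x_0$, $x$ and $\sigma$ determine this point. It is therefore a fractional vertex of the intersection of $kP$ with the integer box that fixes $x$ and imposes $0\le y\le\mathbf 1$. In particular, $P$ is nonempty.

**The polyhedron $P$ is integer.** Since $S_a$ is nonsingular, $(x_0,v,\sigma)$ determines a point of $\mathcal L$. Hence $P$ is pointed. At a vertex, $x_0$ and the vanishing coordinates among $v,\sigma$ contain a frame of $\mathcal L$. This frame omits $x_1$, so the vertex is integer by Lemma 8. By Theorem 1, $P$ is not box-TDI.

**The dilation $jP$ is box-integer for $j<k$.** Consider a fractional vertex of $jP\cap B$, where $B$ is an integer box. The coordinate $x_0$ and the coordinates of the tight constraints contain a frame of $\mathcal L$, on which the point is integer.

By Lemma 8 this frame is $(x_0,x,\sigma)$, and all $v_i$ lie in $\frac12+\mathbb Z$. In particular all constraints on $\sigma$ are tight, so $\sigma=0$. By (5),

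$$
j=x_0=\sum_{i=0}^a\varepsilon_iv_i\ge\frac{a+1}2=k .
$$

This proves $k(P)=k$. If $W=1$, Section 5.1 now forces $W(P)=1$, and we are done.

**For $W\ge2$, small objectives have integer dual solutions.** Let $w$ be integer with $\|w\|_\infty<W$, and let $B$ be any box meeting $P$. Fix an optimal point and the corresponding multiplier polyhedron $Z$.

A vector $c=(c_x,c_y)$ lies in the normal cone of $P$ at this point exactly when it extends to a vector $\zeta\in\mathcal L^\perp$ with

$$
\varepsilon_i\zeta_{v_i}\ge0,\qquad\varepsilon_i\zeta_{\sigma_i}\ge0\quad\text{for all }i,
$$

with equality for the constraints that are slack at the point. Indeed, $\zeta\in\mathcal L^\perp$ means that

$$
c_x^\top x+c_y^\top y=-\zeta_{x_0}x_0-\zeta_v^\top v-\zeta_\sigma^\top\sigma\qquad\text{on }\mathcal L .
$$

This expresses $c$ as a nonnegative combination of the normals of the tight constraints.

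Hence $Z$ is the projection of a nonempty polyhedron $\widetilde Z\subseteq\mathcal L^\perp$ defined by coordinate bounds. These bounds equal $0$ on the $v$- and $\sigma$-coordinates. Where present on the $x$- and $y$-coordinates, they equal the corresponding entries of $w$. The space $\mathcal L^\perp$ is given by

$$
-C^\top\zeta_{(v,y)}=2\,\zeta_{(x_0,x,\sigma)} .
$$

If $\zeta_v=0$ and $\zeta_\sigma=0$, then $S_{a'}\zeta_y=0$, and so $\zeta=0$. Thus $\widetilde Z$ is pointed.

Let $\zeta$ be a vertex of $\widetilde Z$. Its tight bounds contain a frame of $\mathcal L^\perp$, on which $\zeta$ is integer. Suppose that $\zeta$ is not integer. Lemma 8, applied to the thin matrix $-C^\top$, shows that this frame is $(v,y)$ and that every $\zeta_{\sigma_i}$ lies in $\frac12+\mathbb Z$. So $\zeta_v=0$ and $\zeta_y=w_y$, which gives $2\zeta_\sigma=-S_{a'}w_y$. By (5),

$$
-w_{y_0}=\sum_{i=0}^{a'}\varepsilon_i\zeta_{\sigma_i}\ge\frac{a'+1}2=W,
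$$

a contradiction.

Therefore $Z$ contains an integer point, and Lemma 5(1) gives $W(P)\ge W$. Since $n=2k+2W-1$ and $k(P)=k$, Section 5.1 gives $W(P)\le W$. This proves Theorem 2. ∎

**Remark 10 (the bound $\tau$ is optimal for every $m$).** Let $Q\subseteq\mathbb R^{2k}$ be the example with $W=1$, and put

$$
Q_m=\{(x,\ s,\ y+ms):\ (x,y)\in Q,\ s\ge0\}\subseteq\mathbb R^{2k+1}.
$$

This is a unimodular image of $Q\times\mathbb R_{\ge0}$, so it is integer. Also $\tau(Q_m)\le k$.

Let $j<k$, and take a vertex of the intersection of $jQ_m$ with an integer box. Its tight constraints fix $s$, or $y+ms$, or both, to integers. If only one is fixed, the other tight constraints determine $(x,y)$. If both are fixed, they determine $(x,y)$ together with the integer value of $y$.

In either case $(x,y)$ is a vertex of the intersection of $jQ$ with an integer box. So $(x,y)$ is integer and $s\in\frac1m\mathbb Z$. Thus condition (b) holds for every $j<k$.

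For $j=k$, take the fractional point of $kQ$ found above and impose $y+ms=1$. This gives a vertex with $s=1/(2m)$, so (b) fails.

## 6. Proof of Theorem 3

The next lemma is a geometric relative of the theorem of Gomory and Camion [3] that a minimally non-totally unimodular $0,\pm1$ matrix has determinant $\pm2$.

**Lemma 11.** *If a rational subspace $L$ contains distinct rational subspaces $L_1,L_2$ of codimension one with $\kappa(L_1)=\kappa(L_2)=1$, then $\kappa(L)\mid2$.*

*Proof.* Let $g$ be a circuit of $L$. If $g\in L_i$ for some $i$, then $g$ is a circuit of $L_i$, so its entries are $0,\pm1$.

Otherwise, choose a set $S$ of $\dim L-1$ coordinates with $\{x\in L:x_S=0\}=\mathbb Rg$. Then $S$ is a frame of both $L_1$ and $L_2$. Since $L_1\ne L_2$, some unit vector on $S$ has different extensions $g_1\in L_1$ and $g_2\in L_2$. Both are $0,\pm1$ vectors, by Lemma 4 and its proof. Their difference is a nonzero integer multiple of $g$, so the entries of $g$ lie in $\{0,\pm1,\pm2\}$. Apply Lemma 4. ∎

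*Proof of Theorem 3.* Necessity follows from Theorem 1.

Conversely, assume conditions 1 and 2. By Corollary 7, $\kappa(P)$ is odd. Suppose that $\kappa(P)>1$. Choose a face $F$ with $\kappa(L_F)>1$ for which $|\dim F-j|$ is least. By condition 1, $\dim F\ne j$.

If $\dim F>j$, then $\dim F\ge l+2$, so $F$ has two nonparallel facets. Their linear spaces have $\kappa=1$ by the choice of $F$. Lemma 11 gives $\kappa(L_F)=2$.

If $\dim F<j$, then $\dim F\le\dim P-2$, so $F$ lies in two distinct faces $G_1,G_2$ of dimension $\dim F+1$. The spaces $L_{G_1}^\perp$ and $L_{G_2}^\perp$ are distinct, have codimension one in $L_F^\perp$, and have $\kappa=1$. Lemma 11 again gives $\kappa(L_F)=\kappa(L_F^\perp)=2$.

Both cases contradict the oddness of $\kappa(P)$. So $\kappa(P)=1$, and $P$ is box-TDI by Theorem 1. ∎
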